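\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Cdb}{\mathbb{C}}
\newcommand{\Ndb}{\mathbb{N}}

\begin{document}

\title[Isometries of Jordan operator algebras]{An elementary proof of the Banach-Stone theorem for Jordan operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Blecher and Neal's description of the surjective linear isometries between approximately unital Jordan operator algebras. It includes a proof of the theorem of Arazy and Solel on which their argument rests. A norm inequality and a Cauchy estimate for polynomials in one variable replace the theory of holomorphic vector fields, and no factorization or semicontinuity theorem is needed. As an application we recover the structure theorem for symmetric real positive projections, and correct its converse.
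\end{abstract}

\maketitle

\section{Introduction}

A {\em Jordan operator algebra} is a closed subspace of a $C^*$-algebra which contains the square of each of its elements. Equivalently, it is closed under the product $a \circ b = \frac12(ab+ba)$. Examples are the (associative) {\em operator algebras}, that is, the closed subalgebras of $C^*$-algebras. Kadison \cite{Kad} showed that a surjective linear isometry between unital $C^*$-algebras is a Jordan $*$-isomorphism multiplied by a unitary, and Paterson and Sinclair \cite{PS} treated nonunital $C^*$-algebras (see \cite{Sh} for another proof). Harris \cite{Har69,Har74} brought holomorphic methods to the subject. Arazy and Solel \cite{AS} used complete holomorphic vector fields, and the associated partial triple products, to settle the unital nonselfadjoint case; see also \cite{Ar}.

Our subject is the Banach-Stone theorem of Blecher and Neal \cite[Theorem 3.5]{BN}, stated in full as Theorem \ref{main} below. It says that a surjective linear isometry $T : A \to B$ between approximately unital Jordan operator algebras has the form $\pi(\cdot) u$. Here $\pi$ is a Jordan isomorphism onto $Bu^*$, and $u$ is a unitary multiplier of any operator algebra or $C^*$-algebra generated by $B$.

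The only earlier proof known to us is the original one, which is also discussed in the survey \cite{Bsur}. It has two parts. First, the Arazy-Solel theorem \cite[Corollary 2.8]{AS} supplies a unitary $u$ in the bidual with $T(a^2) = T(a) u^* T(a)$. Second, $u$ is shown to be a multiplier. This uses a Cohen type factorization theorem for Jordan operator algebras \cite[Corollary 2.18]{BW}, and two results from Akemann and Pedersen's work on semicontinuity \cite[Theorem 4.1 and Proposition 4.4]{AP}.

We prove both parts directly, using none of these results. For the first part we keep the polynomials $a - x a^* x$ which occur as vector fields in \cite{AS}, but we do not integrate them. We only need that adding $a - xa^*x$ to a contraction $x$ gives an element of norm at most $1 + 3\|a\|^2$. Writing this inequality once in $A$ and once in $B$, and averaging, gives an inequality for the difference $T(a)u^*T(a) - T(a^2)$ which forces it to vanish. The second part comes down to the observation that $u$ cancels in the product $(b_1u^*)(b_2u^*)^*$.

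The paper is arranged as follows. Section 2 contains two lemmas on quadratic maps, and Section 3 proves the Banach-Stone theorem. Section 4, which is not needed for that proof, treats the application to symmetric projections. Apart from textbook facts about Banach spaces and $C^*$-algebras (see e.g.\ \cite{P}), everything that we use is proved here.

\bigskip

We turn to notation and background. Spaces and linear maps are complex. For a subset $X$ of a $C^*$-algebra we put $X^\star = \{ x^* : x \in X \}$ and $\Delta(X) = X \cap X^\star$, and $\overline{X}$ is the norm closure. If $X$ is a closed subspace of a $C^*$-algebra $E$, we identify $X^{**}$ with the weak* closure of $X$ in the von Neumann algebra $E^{**}$. By the Hahn-Banach theorem,
\begin{equation} \label{cap}
X^{**} \cap E = X .
\end{equation}
Since the product of $E^{**}$ is separately weak* continuous, $X^{**}$ is a (Jordan) subalgebra if $X$ is.

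A Jordan operator algebra $A$ contains $aba = 2a \circ (a \circ b) - a^2 \circ b$ whenever $a, b \in A$. It is {\em unital} if some contraction in $A$ is an identity for $\circ$. It is {\em approximately unital} if it has a {\em Jordan cai}, that is, a net of contractions $(e_t)$ with $e_t \circ a \to a$ for all $a \in A$. (This is the formally weakest of the equivalent definitions in \cite{BW,BN}.) In that case we write $JM(A) = \{ x \in A^{**} : x \circ A \subset A \}$, and if $A$ is associative, $M(A) = \{ x \in A^{**} : xA + Ax \subset A \}$. A {\em quasimultiplier} of $A$ is an element $w \in A^{**}$ such that $awa \in A$ for all $a \in A$.

The following is standard (cf.\ \cite[Lemma 2.6]{BW}).

\begin{lemma} \label{cai}
Let $A$ be a Jordan operator algebra which generates a $C^*$-algebra $E$. Then $A$ is approximately unital if and only if $A^{**}$ is unital. In this case the identity of $A^{**}$ is the identity $1$ of $E^{**}$, and
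$$x \in \overline{xA} \cap \overline{Ax} \cap \overline{xA^\star} \cap \overline{A^\star x} , \qquad x \in E .$$
\end{lemma}

\begin{proof}
A weak* cluster point of a Jordan cai is a contractive Jordan identity for $A^{**}$. Conversely, let $e$ be such an identity. It is a contractive idempotent, hence an orthogonal projection. Multiplying $ea + ae = 2a$ by $e$ on either side gives $ea = eae = ae$, so that $ea = ae = a$ for $a \in A$. Since $A$ generates $E$, we get $e = 1$. By Goldstine's theorem there are contractions $e_t \in A$ with $e_t \to 1$ weak*. For $x \in E$ the nets $xe_t$, $e_t x$, $xe_t^*$ and $e_t^* x$ converge weakly to $x$. As convex sets have the same weak and norm closures, the displayed assertion follows, and suitable convex combinations of the $e_t$ form a Jordan cai.
\end{proof}

In particular, the identity of a unital Jordan operator algebra is the identity of the $C^*$-algebra which it generates.

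\section{Two results on quadratic maps}

The first lemma is a first order substitute for the M\"obius transformations of the unit ball used in \cite{Har74}.

\begin{lemma} \label{step}
If $a$ and $x$ belong to a unital $C^*$-algebra and $\| x \| \leq 1$, then
$$\| x + a - x a^* x \| \leq 1 + 3 \| a \|^2 .$$
\end{lemma}

\begin{proof}
Put $h = a - xa^*x$, $d = 1 - x^*x$ and $w = a^*x$. Then $0 \leq d \leq 1$, $\| w \| \leq \| a \|$, $\| h \| \leq 2 \| a \|$, and $x^*h + h^*x = w^*d + dw$. Hence
$$1 - (x+h)^*(x+h) = (1-w)^* d (1-w) - w^* d w - h^*h \geq -5 \| a \|^2 \, 1 .$$
Thus $\| x+h \|^2 \leq 1 + 5 \| a \|^2 \leq (1 + 3 \| a \|^2)^2$.
\end{proof}

We call $R : X \to X$ {\em quadratic} if $R(x) = \beta(x,x)$ for a complex bilinear map $\beta : X \times X \to X$. The next lemma can also be deduced from Harris's theory of the numerical range of holomorphic maps \cite{Har71}. Our proof adapts the iteration by which H. Cartan proved his uniqueness theorem.

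\begin{lemma} \label{rigid}
Let $R : X \to X$ be a quadratic map on a complex normed space. If $\| x + t R(x) \| \leq 1 + 3t^2$ whenever $\| x \| \leq 1$ and $t > 0$, then $R = 0$.
\end{lemma}

\begin{proof}
Fix $n \in \Ndb$, and put $t = n^{-1/2}$ and $c = (1 + 3/n)^{-1}$. The map $F(x) = c(x + tR(x))$ takes the closed unit ball into itself, and hence so do its iterates $F^k$. Let $\| x \| \leq 1$. By induction on $k$, $F^k(zx)$ is a polynomial in $z \in \Cdb$ of the form
$$F^k(zx) = c^k z \, x + t (c^k + c^{k+1} + \cdots + c^{2k-1}) z^2 R(x) + (\text{terms of higher degree}) .$$
This polynomial has norm at most $1$ on the unit circle, so its coefficients have norm at most $1$ by Cauchy's estimate. Taking $k = n$ we obtain
$$1 \geq t n c^{2n} \| R(x) \| \geq e^{-6} \sqrt{n} \, \| R(x) \| .$$
Since $n$ is arbitrary, $R(x) = 0$.
\end{proof}

\section{Banach-Stone theorems}

We begin with the unital case. The statement is due to Arazy and Solel \cite[Corollary 2.8]{AS}.

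\begin{proposition} \label{unital}
Let $T : A \to B$ be a surjective linear isometry between unital Jordan operator algebras, and put $u = T(1)$. Then $u$ is unitary, $u^* \in B$, and
\begin{equation} \label{sq}
T(a^2) = T(a) u^* T(a) , \qquad a \in A .
\end{equation}
\end{proposition}

\begin{proof}
Define a quadratic map $Q : B \to B$ by $Q(T(a)) = T(a^2)$. Let $b \in B$ with $\| b \| \leq 1$. Using Lemma \ref{step} with $x = T^{-1}(b)$ and $a = \lambda 1$, and then applying $T$, we get
\begin{equation} \label{fromA}
\| b + \lambda u - \bar{\lambda} Q(b) \| \leq 1 + 3 |\lambda|^2 , \qquad \lambda \in \Cdb .
\end{equation}

First take $b = 1$. Let $\varphi$ be a state of the $C^*$-algebra generated by $B$, and put $\mu = \varphi(u^* - Q(1))$. By (\ref{fromA}),
$$1 + {\rm Re} (\bar{\lambda} \mu) = {\rm Re} \, \varphi(1 + \lambda u - \bar{\lambda} Q(1)) \leq 1 + 3 |\lambda|^2 .$$
The choice $\lambda = \mu/4$ shows that $\mu = 0$. States separate points, so $u^* = Q(1) \in B$.

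It follows that the quadratic map $R(b) = \frac12 (bu^*b - Q(b))$ takes $B$ into $B$. For $\| b \| \leq 1$ and $t > 0$, Lemma \ref{step} with $x = b$ and $a = -tu$ gives
$$\| b - tu + t \, bu^*b \| \leq 1 + 3t^2 .$$
Averaging this with the case $\lambda = t$ of (\ref{fromA}) yields $\| b + tR(b) \| \leq 1 + 3t^2$. So $R = 0$ by Lemma \ref{rigid}, which is (\ref{sq}).

Polarizing (\ref{sq}), we have
\begin{equation} \label{pol}
2 \, T(x \circ y) = T(x) u^* T(y) + T(y) u^* T(x) , \qquad x, y \in A .
\end{equation}
For $x = 1$ and $y = T^{-1}(1)$ this says that $(1 - uu^*) + (1 - u^*u) = 0$. Both summands are positive, so $u$ is unitary.
\end{proof}

{\bf Remark.} Let $d$ be any contraction in $\Delta(A)$. The proof of (\ref{sq}) works unchanged with $\lambda d$, $T(d)$ and $ad^*a$ in place of $\lambda 1$, $u$ and $a^2$. It shows that $T(d) \in \Delta(B)$ and $T(ad^*a) = T(a) T(d)^* T(a)$, which is the preservation of the partial triple product in \cite{AS}. Taking $a = 1$ gives $T(d^*) u^* = (T(d) u^*)^*$, so Kadison's theorem is also included.

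\bigskip

The next lemma replaces the analysis of quasimultipliers in \cite[Section 3]{BN}. For $C^*$-algebras, a similar cancellation of a unitary was used by Paterson and Sinclair \cite[Lemma 2]{PS}.

\begin{lemma} \label{mult}
Let $B$ be an approximately unital Jordan operator algebra which generates a $C^*$-algebra $E$. Let $u$ be a unitary in $E^{**}$ such that $C = Bu^*$ is an approximately unital Jordan subalgebra of $E^{**}$. Then $u, u^* \in M(E)$.
\end{lemma}

\begin{proof}
Let $b \in B$ and $c = bu^*$. We apply Lemma \ref{cai} to $C$, in the $C^*$-subalgebra of $E^{**}$ which it generates. Since $C^\star = uB^\star$, this gives
$$bu^* = c \in \overline{c \, C^\star} = \overline{b B^\star} \subset E , \qquad
u^*b = u^* c u \in u^* \, \overline{C^\star c} \; u = \overline{B^\star b} \subset E .$$
Now let $x \in E$. By Lemma \ref{cai} applied to $B$, we have $xu^* \in \overline{xBu^*} \subset E$ and $u^*x \in \overline{u^*Bx} \subset E$. So $u^* \in M(E)$, and taking adjoints, $u \in M(E)$.
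\end{proof}

\begin{theorem}[Blecher and Neal] \label{main}
Let $T : A \to B$ be a surjective linear isometry between approximately unital Jordan operator algebras. Let $D$ be an operator algebra (resp.\ $C^*$-algebra) which contains $B$ isometrically as a Jordan subalgebra, and is generated by $B$ as an operator algebra (resp.\ $C^*$-algebra). Then $u = T^{**}(1)$ is a unitary belonging to both $\Delta(JM(B))$ and $\Delta(M(D))$, and $u^*$ is a quasimultiplier of $B$. The space $C = Bu^*$ is a Jordan subalgebra of $D$, and
$$T = \pi(\cdot) \, u$$
for an isometric Jordan isomorphism $\pi$ from $A$ onto $C$. Moreover:
\begin{itemize}
\item[(1)] If $B$ is an associative subalgebra of $D$, then $C = B$.
\item[(2)] If $T$ and the inclusion of $B$ in $D$ are completely isometric, then so is $\pi$.
\item[(3)] $C \subset \overline{\rm Span} \, \{ b_1 b_2 : b_1, b_2 \in B \}$. Indeed $bu^* \in \overline{bB}$ for all $b \in B$.
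\end{itemize}
\end{theorem}

\begin{proof}
Let $E$ be a $C^*$-algebra generated by $D$, with $E = D$ in the `respectively' case. Then $B$ generates $E$. By Lemma \ref{cai} we may apply Proposition \ref{unital} to $T^{**}$. Thus $u$ is a unitary in $E^{**}$, both $u$ and $u^*$ lie in $B^{**}$, and (\ref{sq}) holds. This equation shows that $u^*$ is a quasimultiplier of $B$, and that the isometry $\pi = T(\cdot) u^* : A \to E^{**}$ preserves squares. So $C = \pi(A)$ is a closed Jordan subalgebra of $E^{**}$, and $\pi$ takes a Jordan cai for $A$ to one for $C$. By Lemma \ref{mult}, $u, u^* \in M(E)$.

Let $v$ be $u$ or $u^*$. Since $v \in B^{**} \subset D^{**}$, we obtain from (\ref{cap}) that
$$v \circ B \subset B^{**} \cap E = B , \qquad vD + Dv \subset D^{**} \cap E = D .$$
Hence $u$ lies in $\Delta(JM(B))$ and in $\Delta(M(D))$, and $C \subset D$. If $B$ is a subalgebra then in the same way $Bv \subset B$, so that $B = Buu^* \subset Bu^* \subset B$. This is (1). Item (2) holds because multiplication by a unitary is a complete isometry. Finally, $bu^*$ lies in $E$ and in the weak* closure of $bB$, so (3) follows from (\ref{cap}) with $X = \overline{bB}$.
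\end{proof}

\section{Symmetric projections}

In this section $A$ is an approximately unital Jordan operator algebra generating a $C^*$-algebra $E$. We regard bounded functionals on $E$ as normal functionals on $E^{**}$. Write ${\mathfrak r}_A = \{ a \in A : a + a^* \geq 0 \}$. A linear map $T : A \to B$ is {\em real positive} if $T({\mathfrak r}_A) \subset {\mathfrak r}_B$. A projection (that is, a linear idempotent) $P$ on $A$ is {\em symmetric} if $\| I - 2P \| \leq 1$. It is a {\em Jordan conditional expectation} if $P(a \circ b) = P(a) \circ b$ for $a \in A$ and $b \in P(A)$. An orthogonal projection $q \in A^{**}$ is {\em open} if it is a weak* limit of elements $a \in A$ with $a = qaq$. A {\em hereditary subalgebra} is an approximately unital closed Jordan subalgebra $D$ with $dAd \subset D$ for all $d \in D$.

We need one fact about real positivity. It is known (see \cite[Lemma 2.4]{BN}), and we prove it by a duality argument of the kind used in \cite{BR,BO}.

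\begin{lemma} \label{ext}
A bounded real positive functional $\varphi$ on $A$ extends to a positive functional on $E$.
\end{lemma}

\begin{proof}
Let $K$ be the cone of restrictions to $A$ of positive functionals $\psi$ on $E$. Since $1 \in A^{**}$, we have $\| \psi_{|A} \| = \psi(1) = \| \psi \|$. So the part of $K$ in the unit ball is the image under restriction of the weak* compact set $\{ \psi \geq 0 : \| \psi \| \leq 1 \}$. By the Krein-Smulian theorem $K$ is weak* closed. If $\varphi \notin K$, there is therefore an $a \in A$ with ${\rm Re} \, \varphi(a) < 0 \leq {\rm Re} \, \psi(a)$ for all $\psi \geq 0$. Then $a \in {\mathfrak r}_A$, a contradiction.
\end{proof}

If $q$ is an orthogonal projection in $JM(A)$, then
\begin{equation} \label{qaq}
qaq = 2 q \circ (q \circ a) - q \circ a \in A , \qquad a \in A ,
\end{equation}
and similarly for $q^\perp = 1 - q$. So $D = qAq$ is a closed Jordan subalgebra of $A$, with $D^{**} = qA^{**}q$. It is hereditary by Lemma \ref{cai}, and $q$ is open since $q \in D^{**}$. Also $A = D \oplus W$, where
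$$W = \{ a - qaq : a \in A \} = q^\perp A q^\perp + \{ qaq^\perp + q^\perp aq : a \in A \} .$$

The following is \cite[Theorem 5.2]{BN}, with a correction to the converse which is explained after the proof.

\begin{theorem} \label{symm}
Let $P$ be a symmetric real positive projection on $A$. Then $q = P^{**}(1)$ is an open projection in $JM(A)$. With $D$ and $W$ as above:
\begin{itemize}
\item[(1)] $P(a) = P(qaq) = qP(a)q$ for all $a \in A$.
\item[(2)] The isometry $2P - I$ of $A$ restricts to a Jordan automorphism $\pi$ of $D$ with $\pi^2 = I$. We have $P = \frac12(I + \pi)$ on $D$, and $P = 0$ on $W$.
\item[(3)] $P(A) = P(D)$ is the set of fixed points of $\pi$. It is an approximately unital Jordan subalgebra whose bidual has identity $q$, and $P$ is a Jordan conditional expectation.
\end{itemize}

Conversely, let $q$ be an orthogonal projection in $JM(A)$, and let $\pi$ be an isometric Jordan automorphism of $D = qAq$ with $\pi^2 = I$. Then the linear map $P$ which equals $\frac12(I + \pi)$ on $D$ and $0$ on $W$ is a real positive contractive projection. It is symmetric if and only if
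\begin{equation} \label{extra}
\| \pi(d) - w \| \leq \| d + w \| , \qquad d \in D, \; w \in W .
\end{equation}
This condition holds whenever $q$ commutes with $A$.
\end{theorem}

\begin{proof}
The contraction $\theta = 2P - I$ is its own inverse, so it is a surjective isometry. By Theorem \ref{main}, $u = \theta^{**}(1) = 2q - 1$ is a unitary in $JM(A)$. Let $\omega$ be a state of $E$. By Lemma \ref{ext} there is a positive functional $\psi$ on $E$ with $\psi(a) = \omega(P(a))$ for $a \in A$, and hence $\psi(x) = \omega(P^{**}(x))$ for $x \in A^{**}$. In particular $\omega(q) = \psi(1) \geq 0$. As $\omega$ is arbitrary, $q \geq 0$. So $u$ is a selfadjoint unitary, and $q$ is an orthogonal projection in $JM(A)$, which is open as noted above.

Next, $\psi(q^\perp) = \omega(P^{**}(1-q)) = 0$, so that $\psi(a) = \psi(qaq)$ by the Cauchy-Schwarz inequality. Hence $P(a) = P(qaq)$. (This step is as in \cite[Lemma 2.8]{BN}.) Since $\theta^{**}(q) = q = qu = uq$, formula (\ref{pol}) for $\theta^{**}$ gives $\theta(q \circ a) = q \circ \theta(a)$. By (\ref{qaq}), $\theta$ and $P$ therefore commute with the map $a \mapsto qaq$. This proves (1), and shows that $\theta(D) = D$. For $d \in D$ we have $\theta(d^2) = \theta(d) u \theta(d) = \theta(d)^2$, and (2) follows.

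By (1) and (2), $P(A) = P(D)$ is the fixed point set of $\pi$, and so is a closed Jordan subalgebra. Its bidual contains $P^{**}(1) = q$, which is an identity for it by (1). So $P(A)$ is approximately unital by Lemma \ref{cai}. If $a \in A$ and $b \in P(A)$, then $q(a \circ b)q = (qaq) \circ b$ and $\pi(b) = b$. Thus
$$P(a \circ b) = \tfrac12 (I + \pi)((qaq) \circ b) = P(qaq) \circ b = P(a) \circ b .$$

For the converse, $P(a) = \frac12 (qaq + \pi(qaq))$ is evidently a contractive projection. The Jordan automorphism $\pi^{**}$ of $qA^{**}q$ fixes the identity $q$, so $P^{**}(1) = q$. Let $\omega$ be a state of $E$. Since $P^{**}$ is a contraction into $qE^{**}q$, the functional $\omega(P^{**}(\cdot))$ on $A^{**}$ has norm at most $\omega(q)$, which is its value at $1$. Any Hahn-Banach extension of it to $E^{**}$ is therefore positive. Hence ${\rm Re} \, \omega(P(a)) \geq 0$ for $a \in {\mathfrak r}_A$, and $P$ is real positive. Finally $(2P - I)(d + w) = \pi(d) - w$, so symmetry is exactly (\ref{extra}). If $q$ commutes with $A$ then $W = q^\perp A q^\perp$, and both sides of (\ref{extra}) equal $\max \{ \| d \|, \| w \| \}$.
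\end{proof}

{\bf Remark.} In the version of \cite{BN} cited below, the converse in Theorem 5.2 asserts that $P$ is symmetric without assuming (\ref{extra}). The condition cannot be omitted. Take $A = M_2$, $q = e_{11}$, and $\pi$ the identity map on $\Cdb q$. Then
$$(2P - I) \begin{bmatrix} 1 & 1 \\ 1 & -1 \end{bmatrix} = \begin{bmatrix} 1 & -1 \\ -1 & 1 \end{bmatrix} ,$$
and these two matrices have norms $\sqrt{2}$ and $2$ respectively. For an example with $\pi \neq I$, take the direct sum with the flip on $\Cdb^2$.

\end{document}
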